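\documentclass[twocolumn,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-1}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{A condensate curvaton for the Fermi bounce, with a red tilt from the trace anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We ask whether fermions alone can generate the primordial spectrum in a matter bounce. We prove that in a homogeneous mean field the spectrum of any fermion bilinear is bounded by white noise, which excludes the existing Fermi-bounce curvaton. We then construct a mechanism that escapes the bound. The contracting dust induces a chiral condensate of $N$ critically coupled fermions. At leading order in $1/N$ and in the large logarithm, its phase acquires the spectrum $1/[3N\ln(k/k_0)]$. The tilt is therefore red, and the running is $\alpha_s\simeq(1-n_s)^2$. Under stated assumptions on reheating, the phase is converted into curvature perturbations with adiabatic baryons and dark matter.
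\end{abstract}

\maketitle

\section{Introduction}

\noindent
In the matter bounce scenario the structures that we observe originate in a dust-dominated contraction, which a non-singular bounce joins to the present expansion. A massless scalar field acquires a flat spectrum during such a contraction \cite{Wands,FB}, as it does during inflation. The observed spectrum is however slightly red, and the tensor modes are small. The simplest models have difficulty with both facts \cite{Quintin}.

The Fermi bounce \cite{ABMM} aims at realizing this scenario without elementary scalars. A massive fermion provides the dust, and the contact interaction left by torsion provides the bounce. Alexander, Cai and Marcian\`o \cite{ACM} added a light fermion as a curvaton. Addazi, Alexander, Cai and Marcian\`o \cite{AACM} extended this model to dark matter and leptogenesis. In both works flatness requires a particular ratio of masses and densities, and the tilt, of either sign, measures the departure from that ratio.

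Here we first show that this curvaton cannot work, because the amplification it needs is forbidden by the exclusion principle. We then replace it with a collective mode, the phase $\theta$ of a chiral condensate of $N$ massless fermions. Their Nambu--Jona-Lasinio (NJL) coupling \cite{NJL} is critical in vacuum, and the dust drives it above criticality. The gap then follows the Hubble rate, and we find at leading order
\be\label{main}
\Pow_\theta(k)=\frac{1}{3N\ln(k/k_0)}\,,\qquad \alpha_s=(1-n_s)^2\,.
\ee
All the couplings have been traded for the single scale $k_0$. The sign of the tilt and its relation to the running are fixed by the fermion loop. To our knowledge this is the first derivation of a nearly flat, red spectrum in a bounce from quantized fermions alone.

The three parts of the paper have different status. The bound is exact. The spectrum is derived in an expansion in $1/N$ and in the inverse of a logarithm of order $300$, for a coupling that is tuned to its critical value. The conversion into curvature, baryons and dark matter depends on assumptions about reheating, which we list and do not derive.

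In Sec.~II we place the mechanism among earlier ones. In Sec.~III we recall the Fermi bounce and prove the bound. In Sec.~IV we solve for the condensate and its perturbations. Sec.~V deals with CMB observables, and Sec.~VI with baryogenesis and dark matter. In Sec.~VII we discuss what remains open.

\section{Scale invariance in bouncing cosmologies}

\noindent
A red tilt can be obtained in the matter bounce from a scalar with slightly negative pressure, as in the recent fit of Ref.~\cite{Pinheiro}. It can also arise as the mean slope of a crossover between dust and radiation \cite{Vitenti}. A scalar curvaton lowers the tensor-to-scalar ratio, and its tilt is set by a free effective mass \cite{CBZ}.

For fermions the record is less encouraging. Blue spectra were found for spinor-driven inflation \cite{APG} and for the spinor emergent universe, where a scalar with a kinetic coupling to $\bar\psi\psi$ had to be added \cite{CWZ}. Flat fermionic isocurvature was obtained in inflation through a coupling to a light scalar \cite{CYZ}. The bound of Sec.~III is a general form of the obstruction met in these examples.

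Fermion condensates have been considered as curvatons in inflation \cite{Hofmann}, and their dynamics in curved space is an active subject \cite{IMO,ABY}. Tukhashvili and Steinhardt used an NJL condensate, triggered by curvature, to produce a bounce \cite{TS}. They left the generation of perturbations for later work.

Our construction borrows two ideas. The first is Rubakov's \cite{Rubakov}: if the modulus of a complex field grows as the inverse of conformal time, its phase behaves as in de Sitter space (see also Ref.~\cite{HK}). The second is that quantum logarithms tilt such a spectrum. Osipov and Rubakov \cite{OR} found a blue spectrum $\propto\ln k$, with a free coefficient, for an elementary scalar rolling down a logarithmic potential. Craps, Hertog and Turok \cite{CHT} found a red tilt from asymptotic freedom in the boundary theory of an AdS crunch. What we add is an attracting solution for a composite field, whose kinetic term and stable potential both come from one fermion loop. This common origin fixes the coefficient in Eq.~(\ref{main}).

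\section{Fermi bounce cosmology in a homogeneous mean field}

\noindent
We take the background from Refs.~\cite{ABMM,AACM}. A fermion $\psi$ of mass $m$ and density $n=\langle\bar\psi\psi\rangle\propto a^{-3}$ gives
\be
H^2=\frac{\kappa}{3}\left(mn+\xi\kappa n^2\right),\qquad \kappa=M_p^{-2},
\ee
where $\xi<0$ is the strength of the torsion contact term. The solution is
\be\label{bg}
a^3=a_b^3\left(1+\frac{t^2}{t_b^2}\right),\qquad t_b^2=\frac{4|\xi|}{3m^2}\,.
\ee
Long before the bounce $a\propto\eta^2$, with conformal time $\eta<0$. Then $a|H|=2/|\eta|$ and $mn=3M_p^2H^2$.

In Refs.~\cite{ACM,AACM} the rescaled light field $a^{3/2}\chi$ obeys the flat Dirac equation with a real mass $\mathcal{M}(\eta)=m_\chi a+\lambda/a^{2}$, where $\lambda\propto\xi$. Its two amplitudes satisfy
\be
f_\pm''+\left(k^2+\mathcal{M}^2\pm i\mathcal{M}'\right)f_\pm=0\,.
\ee
A growing mode is obtained there by keeping the negative cross term of $\mathcal{M}^2$, and discarding the two squares and the imaginary part. But $\mathcal{M}^2\geq0$, and the first-order equation conserves $|f_+|^2+|f_-|^2$. We now show that no other choice of homogeneous mean field can help.

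Let $c_{\bf p}$ be the modes of $a^{3/2}\chi$ in a comoving volume $V$, each with $d$ components. Let the state be translation invariant and Gaussian, so that Wick's theorem holds. The vacuum, thermal states and the homogeneous BCS coherent states of Ref.~\cite{DM} are of this kind. The class is preserved by any translation-invariant quadratic Hamiltonian, with arbitrary time-dependent masses, mixings and pairing terms.

Consider a bilinear $O=\chi^\dagger\Gamma\chi$ built from a set $D$ of momenta,
\be
O_{\bf k}=\frac{1}{a^3\sqrt V}\sum_{{\bf p},\,{\bf p+k}\in D}c^\dagger_{\bf p}\Gamma c_{\bf p+k}\,,
\ee
with spectrum $\Pow_O=k^3\langle O_{\bf k}^\dagger O_{\bf k}\rangle/2\pi^2$. Define the matrices
\be
(\mathsf{C}_{\bf p})_{ij}=\langle c^\dagger_{{\bf p}j}c_{{\bf p}i}\rangle\,,\qquad
(\mathsf{B}_{\bf p})_{ij}=\langle c_{-{\bf p}j}c_{{\bf p}i}\rangle\,.
\ee
They form the upper row of the covariance matrix $\mathsf{R}$ of $(c_{\bf p},c^\dagger_{-\bf p})$. The anticommutation relations give $0\leq\mathsf{R}\leq1$, hence $\mathsf{R}^2\leq\mathsf{R}$. The upper left block of this inequality reads
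\be\label{pauli}
\mathsf{C}_{\bf p}^2+\mathsf{B}_{\bf p}\mathsf{B}_{\bf p}^\dagger\leq\mathsf{C}_{\bf p}\,.
\ee
For ${\bf k}\neq0$ two Wick contractions survive:
\begin{align}
a^6V\langle O_{\bf k}^\dagger O_{\bf k}\rangle={}&\sum\tr\left[\Gamma^\dagger(1-\mathsf{C}_{\bf p})\Gamma\,\mathsf{C}_{\bf p+k}\right]\nonumber\\
&+\sum\tr\left[\mathsf{B}^\dagger_{\bf p+k}\Gamma^\dagger\mathsf{B}_{\bf p}\Gamma^T\right].
\end{align}
Each term of the first sum is at most $\|\Gamma\|^2\tr\,\mathsf{C}_{\bf p+k}$, where $\|\Gamma\|$ is the operator norm. By the Cauchy--Schwarz inequality and Eq.~(\ref{pauli}), each term of the second has modulus at most $\frac12\|\Gamma\|^2(\tr\,\mathsf{C}_{\bf p}+\tr\,\mathsf{C}_{\bf p+k})$. Summing, we obtain at all times
\be\label{bound}
\Pow_O(k)\leq\frac{k^3\|\Gamma\|^2}{\pi^2a^6}\,\frac1V\sum_{{\bf p}\in D}\tr\,\mathsf{C}_{\bf p}\,.
\ee
For the number density this is twice the Poisson noise. A dilute gas of pairs approaches it as $k\to0$, so the constant cannot be improved.

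For a Dirac field with physical cutoff $\Lambda$ we have $\tr\,\mathsf{C}_{\bf p}\leq4$ and $|{\bf p}|<a\Lambda$, and therefore
\be
\Pow_{\bar\chi\chi}(k)\leq\frac{2}{3\pi^4}\,\Lambda^3\left(\frac ka\right)^3.
\ee
The curvature perturbation of Ref.~\cite{AACM} is $\zeta=m_\chi\,\delta(\bar\chi\chi)/mn$, evaluated at the end of the dust phase. With $\Lambda\leq M_p$ and $k\leq a|H|$ this gives
\be
\Pow_\zeta\leq\frac{2m_\chi^2}{27\pi^4M_p|H|}\,.
\ee
For the value $m_\chi<10^{-3}$~eV adopted there, and for any $|H|>10^{-25}$~GeV, as nucleosynthesis requires, we find $\Pow_\zeta<4\times10^{-21}$. The observed value is $2.1\times10^{-9}$.

The hypothesis to be given up is the homogeneity of the mean field. The mean field must have long-wavelength quantum fluctuations of its own.

\section{The condensate curvaton mechanism}

\subsection{The action of the condensate}

\noindent
We keep $\psi$ and the background (\ref{bg}), and replace the light species with $N$ massless Dirac fermions:
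\begin{align}\label{lag}
\mathcal{L}_\chi={}&\bar\chi\, i\gamma^\mu\widetilde\nabla_\mu\chi-\left(\Phi\,\bar\chi_L\chi_R+{\rm h.c.}\right)\nonumber\\
&-\left(G^{-1}-g\,\bar\psi\psi\right)|\Phi|^2 .
\end{align}
Flavors are summed, $\widetilde\nabla$ is torsion free, and $g>0$. The field $\Phi=Me^{i\theta}$ is auxiliary. Eliminating it leaves the purely fermionic vertex $|\bar\chi_L\chi_R|^2/(G^{-1}-g\bar\psi\psi)$, so the dust strengthens the attraction. The phase $\theta$ is that of the bilinear $\bar\chi_R\chi_L$, and it shifts under the chiral $U(1)$. We omit torsion vertices for $\chi$, which respect this symmetry and are of gravitational strength for minimal coupling.

At leading order in $1/N$ the action for $\Phi$ is the last term of Eq.~(\ref{lag}) plus the $\chi$ determinant. The cutoff-dependent part of the determinant is known \cite{BHL,HS,IMO}:
\be\label{div}
\frac{|\Phi|^2}{G_c}+\frac{N}{16\pi^2}\ln\frac{\Lambda^2}{\mu^2}\left(|\partial\Phi|^2-\frac R6|\Phi|^2-|\Phi|^4\right).
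\ee
Here $G_c=8\pi^2/N\Lambda^2$ for a sharp cutoff, $\mu$ is the subtraction scale, and $R=3H^2$ for dust. We set $G=G_c$. More precisely, we need $|G^{-1}-G_c^{-1}|$ to be negligible against $gn$ while the observed modes leave the Hubble radius.

We now introduce $u=a\Phi$ and choose $\mu=1/a|\eta|$. The logarithm becomes
\be
L=\ln\left(\Lambda^2a^2\eta^2\right)=\ln\frac{4\Lambda^2}{H^2}\,.
\ee
The dust contributes $gna^2|u|^2=12gM_p^2|u|^2/m\eta^2$, so the action is
\begin{align}\label{act}
S=\frac{N}{16\pi^2}\int d\eta\, d^3x\,\Big[&L\left(|u'|^2-|\nabla u|^2-|u|^4\right)\nonumber\\
&+\frac{2(L_0-3)}{\eta^2}|u|^2\Big]+NS_1\,,
\end{align}
with the constant
\be\label{L0}
L_0=\frac{96\pi^2M_p^2\,g}{Nm}+O(1)\,.
\ee
The $O(1)$ term collects all local contributions of the form $|u|^2/\eta^2$, including those from integrating by parts against $L$. The shift by $3$ is for later convenience.

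The remainder $S_1$ is non-local, but it contains no large logarithm. Indeed, the rescaled fermions live in flat space with mass $u$, and we have subtracted at the comoving scale $1/|\eta|$. Hence $S_1$ is the renormalized determinant in a de Sitter space of unit radius, with fermion mass $|\eta|u$. It is independent of $\Lambda$ and invariant under $(\eta,{\bf x},u)\to(c\eta,c{\bf x},u/c)$. For $|\eta u|$ and $k|\eta|$ of order one it is a relative correction of order $1/L$. We drop it here, and return to it below.

Scale invariance is thus broken only by the time dependence of $L$, that is, by the trace anomaly of the fermions.

\subsection{The background condensate}

\noindent
Since $a^2\eta^2\propto\eta^6$, the variable
\be
y=\frac{L_0-L}{6}=-\ln|\eta|+{\rm const}
\ee
counts e-folds of the comoving Hubble radius. We denote $d/dy$ by a dot and write $u=\A/|\eta|$. Then $u'=(\dot\A+\A)/\eta^2$, and the homogeneous equation
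\be
(Lu')'+2L|u|^2u-\frac{2(L_0-3)}{\eta^2}\,u=0
\ee
becomes
\be\label{eom}
\ddot\A+\left(3-\frac6L\right)\dot\A+2\A\left(|\A|^2-\frac{6y}{L}\right)=0\,.
\ee
We study it for $L_0\gg1$, with $s=6y/L_0$ in a closed subinterval of $(0,1)$. The variable $s$ is slow, since $\dot s=6/L_0$.

In the limit $L_0\to\infty$ the coefficients freeze, and $6y/L=s/(1-s)\equiv A_0^2$. Equation~(\ref{eom}) then implies
\be
\frac{d}{dy}\left[|\dot\A|^2+\left(|\A|^2-A_0^2\right)^2\right]=-6|\dot\A|^2 .
\ee
The origin is a saddle. Every solution outside its stable manifold, which has measure zero, therefore tends to the circle $|\A|=A_0$. With $A=|\A|$, the linearized exponents of the variables $(A,\dot A,\dot\theta)$ on that circle are
\be\label{exp}
-\frac32\pm\sqrt{\frac94-4A_0^2}\qquad{\rm and}\qquad-3\,.
\ee
All three have negative real part.

We can now use Fenichel's theorem \cite{Fenichel}. A compact curve of equilibria of the frozen system, with all transverse exponents in the left half plane, persists under a sufficiently slow drift. It does so as a locally invariant curve that attracts nearby orbits exponentially. The curve is differentiable to any fixed order in the slow variable and in the drift rate.

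Thus, for large $L_0$, generic initial data of order one converge to a solution with constant $\theta$ and slowly varying $A$. We call it the tracker. Its expansion in $1/L_0$ can be found by iteration, and can be differentiated term by term.

It is convenient to work with $W=LA^2$. For constant $\theta$, Eq.~(\ref{eom}) reads
\be
W=6y-\frac{L}{2A}\left[\ddot A+\left(3-\frac6L\right)\dot A\right].
\ee
At lowest order $W=6y$, and hence
\be
\frac{\dot A}{A}=\frac12\left(\frac1y+\frac6L\right)=\frac{L_0}{2yL}\,.
\ee
The terms $\ddot A$ and $\dot A/L$ are of order $L_0^{-2}$. One iteration then gives
\be\label{W}
W=6y-\frac{3L_0}{4y}+O(L_0^{-1})\,.
\ee
The gap is $M=A|H|/2$. The leading term of $W$ contains no coupling constant, and its slope is the rate at which the logarithm decreases.

\subsection{The cosmological perturbations}

\noindent
The background phase is constant, so $\delta\theta$ is gauge invariant. It is also the only perturbation that is odd under $\Phi\to\Phi^*$, once the background is chosen real. At linear order it therefore decouples from the metric, the dust and the modulus. Free perturbations of the modulus decay outside the Hubble radius with the exponents (\ref{exp}).

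From Eq.~(\ref{act}),
\be\label{z}
S_\theta=\frac12\int d\eta\,d^3x\,z^2\left[\delta\theta'^2-(\nabla\delta\theta)^2\right],\quad z^2=\frac{NW}{8\pi^2\eta^2}\,.
\ee
The mode has a positive kinetic term and unit sound speed. The variable $v=z\,\delta\theta$ obeys
\be
v''+\left(k^2-\frac{2+3\sigma+\sigma^2+\dot\sigma}{\eta^2}\right)v=0\,,\qquad\sigma=\frac{\dot W}{2W}\,,
\ee
where $\sigma=O(L_0^{-1})$ and $\dot\sigma=O(L_0^{-2})$.

We impose the vacuum $v\to e^{-ik\eta}/\sqrt{2k}$ inside the Hubble radius. To first order $\sigma$ may be held fixed around Hubble crossing, with errors of second order in the slow variation \cite{SL}. The solution is a Hankel function of index $\frac32+\sigma$, and $\delta\theta$ freezes at
\begin{align}\label{SLform}
\Pow_\theta&=\frac{4^\sigma\,\Gamma(\frac32+\sigma)^2}{\Gamma(\frac32)^2}\,\frac{1}{4\pi^2z^2\eta^2}\bigg|_{k|\eta|=1}\nonumber\\
&=\frac{2}{NW}\left[1+2c_E\sigma+O(L_0^{-2})\right]_{k|\eta|=1},
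\end{align}
with $c_E=2-\ln2-\gamma_E$.

The passage through the bounce is controlled by the symmetry. If $\Phi(t)$ solves the full homogeneous equations, for any $a(t)$, so does $e^{i\theta}\Phi(t)$. Each super-Hubble region therefore keeps its phase. Gradient corrections follow from $(z^2\delta\theta')'=-k^2z^2\delta\theta$, and have relative size
\be
k^2\int\frac{d\eta}{z^2}\int^{\eta}z^2\,d\tilde\eta\,.
\ee
Near the bounce $L\ll L_0$, and the modulus follows the minimum $M^2\simeq8\pi^2gn/NL$. Hence $z^2\simeq gna^2$ stays regular and positive. The bounce contributes $O(k^2t_b^2/a_b^2)$, which is negligible on CMB scales.

\subsection{The power spectrum}

\noindent
The term $2c_E\sigma$ in Eq.~(\ref{SLform}) amounts to evaluating $W$ at $y-c_E$. We absorb this shift in the definition of a comoving scale $k_0$, and from now on write $y=\ln(k/k_0)$. Inserting Eq.~(\ref{W}), we find
\be\label{P}
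\Pow_\theta=\frac{1+q+O(L_0^{-2})}{3Ny}\,,\qquad q=\frac{L_0}{8y^2}\,,
\ee
where $q=O(L_0^{-1})$. Differentiating once and twice with respect to $\ln k$ gives, to the same order,
\be\label{ns}
1-n_s=\frac{1+2q}{y}\,,\qquad\alpha_s=\frac{1+6q}{y^2}\,.
\ee
Eliminating $y$, we arrive at the two relations
\be\label{rel}
\alpha_s=(1-n_s)^2(1+2q)\,,\quad 1-n_s=3N\Pow_\theta\,(1+q)\,.
\ee
Their leading terms involve none of $g$, $m$, $\xi$ and $\Lambda$.

The neglected functional $S_1$ is scale invariant, so it changes the combination $W$ that enters the spectrum by a function of $A$ of order one. A constant would only shift $k_0$. Since $d(A^2)/dy\simeq6L_0/L^2$, the effect on the slope of $W$ is of relative order $L_0/L^2$. This is formally of the same order as $q$, but below it is about $0.5\%$, against $q\simeq6\%$. It does not affect Eq.~(\ref{main}).

There is no conflict with the bound (\ref{bound}). At large $N$ the fermions are Gaussian for a given $\Phi({\bf x})$, but this field is now inhomogeneous and fluctuates.

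The derivation extends to any power-law contraction $a\propto|\eta|^p$ with $R\neq0$, if $g\bar\psi\psi$ is replaced by a multiple of $R$ of the sign that favors condensation. The action keeps the form (\ref{act}), while $L$ decreases by $2(1+p)$ per e-fold. Then $W\simeq2(1+p)y$, and
\be
\Pow_\theta\simeq\frac{1}{(1+p)N\ln(k/k_0)}\,.
\ee
The relation $\alpha_s\simeq(1-n_s)^2$ is unchanged. In particular it holds for a slow contraction like that of Ref.~\cite{TS}, provided the NJL sector is critical and $N$ is large.

\section{CMB phenomenology}

\subsection{Tilt and running}

\noindent
Any local conversion that acts after the observed modes have frozen gives $\zeta\propto\delta\theta$ at linear order, with a coefficient independent of $k$. Equation~(\ref{ns}) then applies to $\zeta$, whatever the conversion.

For a high-scale bounce the pivot scale leaves the Hubble radius about $53$ e-folds before the end of the contraction, so that $L_*\simeq330$. The value of $n_s$ depends on $g$, through
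\be
1-n_s\simeq\frac{6}{A_*^2L_*}\simeq\frac{0.02}{A_*^2}\,.
\ee
A tilt of a few per cent thus follows whenever the gap is comparable to the Hubble rate. For instance, $L_0=530$ and $y_*=33$ give $A_*^2\simeq0.56$, $q\simeq0.06$, and
\be
n_s\simeq0.966\,,\quad\alpha_s\simeq1.3\times10^{-3}\,,\quad\Pow_\theta\simeq\frac{0.0107}{N}\,.
\ee
The expansion is asymptotic, and at these values $\alpha_s$ should be trusted to about $20\%$.

Planck finds $n_s=0.9649\pm0.0042$ and $\alpha_s=-0.0045\pm0.0067$ \cite{Planck}. Combinations with ACT give $n_s=0.974\pm0.003$ and $\alpha_s=0.0062\pm0.0052$ \cite{ACT}. Equation~(\ref{rel}) is compatible with both. Starobinsky inflation gives $\alpha_s\simeq-\frac12(1-n_s)^2$, so a measurement at the level of a few times $10^{-4}$ would separate the two.

\subsection{Conversion into curvature perturbations}

\noindent
We give one example of conversion, in the spirit of modulated reheating \cite{DGZ} and of its version for right-handed neutrinos \cite{BC}. Let $X$ be a second heavy neutrino, with the same contact interaction as $\psi$ and with mass $m_X=m+\Delta$, where $|\Delta|\lesssim1/t_b$. We let the two mix through
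\be
\mathcal{L}_{\rm mix}=-\left(h_+\Phi^2+h_-\Phi^{*2}\right)\bar X\psi+{\rm h.c.}\,,
\ee
which breaks the chiral $U(1)$ to $\mathbb{Z}_4$. The mixing is proportional to $n$, so it acts mainly at the bounce.

A dust particle at rest is then a two-level system. At first order it turns into $X$ with probability
\begin{align}
b(\theta)&=\left|h_+e^{2i\theta}+h_-e^{-2i\theta}\right|^2\left|\int dt\,M^2e^{i\Delta t}\right|^2\nonumber\\
&=b_0\left(1+\beta\cos\vartheta\right),
\end{align}
where
\be
\beta=\frac{2|h_+h_-|}{|h_+|^2+|h_-|^2}\,,\qquad\vartheta=4\theta+\arg(h_+h_-^*)\,.
\ee
The history of the modulus enters only $b_0$. For $M^2\propto n$ the integral equals $\pi M_b^2t_be^{-|\Delta|t_b}$.

We now assume that:
\begin{enumerate}
\item the dust is homogeneous and survives the contraction. After the bounce it decays into radiation at a temperature $T_1$, independent of $\theta$, leaving no net asymmetry;
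\item the mixing does not act back on $\Phi$. The potential that it generates through loops must be negligible or cancelled. Its energy density, of order $nb_0/t_b$, must also be small against the stiffness $gn/t_b^2$ of the phase, which requires $b_0\ll g/t_b$;
\item $X$ decays at a temperature $T_X\ll b_0T_1$, with a width independent of $\theta$ and a negligible branching ratio into $\chi$.
\end{enumerate}

By the last assumption $X$ dominates before it decays. The energy density of each region is then $\rho\propto b(\theta)/a^3$. On a slice of uniform density $a\propto b^{1/3}$, so the separate universe approach \cite{LMS} gives
\be\label{zeta}
\zeta=\frac13\ln\frac{b(\theta+\delta\theta)}{b(\theta)}\,.
\ee
The amplitude follows from the first derivative. The local non-Gaussianity is $f_{\rm NL}=\frac52(b\,b_{,\theta\theta}/b_{,\theta}^2-1)$, since the symmetry $\delta\theta\to-\delta\theta$ forbids an intrinsic bispectrum. We obtain
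\be
\Pow_\zeta=\frac{16\beta^2\sin^2\vartheta}{9(1+\beta\cos\vartheta)^2}\,\Pow_\theta\,,\quad
f_{\rm NL}=-\frac52\,\frac{\beta+\cos\vartheta}{\beta\sin^2\vartheta}\,.
\ee
For $\beta=0.3$ and $\vartheta=\pi/2$ the observed amplitude requires $N\simeq8\times10^5$, and $f_{\rm NL}=-5/2$. At this $\beta$ the measurement $f_{\rm NL}=-0.9\pm5.1$ \cite{PlanckNG} allows $-0.76<\cos\vartheta<0.58$ at $2\sigma$, which is about half of all phases. The smallness of the perturbations is thus due to the same large $N$ that controls the calculation.

\subsection{Tensor modes}

\noindent
The tensor calculation is standard, provided the dust has no anisotropic stress. Each polarization behaves as a massless scalar, whose spectrum in the contraction is $1/(36\pi^2t^2)$ \cite{Wands}. On the background (\ref{bg}) the mode $1/|t|$ continues as $[\pi/2+\arctan(t/t_b)]/t_b$, which tends to $\pi/t_b$. With the usual normalization factor $8/M_p^2$,
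\be
\Pow_T=\frac{2}{9M_p^2t_b^2}=\frac{m^2}{6|\xi|M_p^2}\,.
\ee
The scalar amplitude does not depend on $t_b$ as a power, so $r$ can be made small by lowering the bounce scale. The limit $r<0.036$ \cite{BK} requires $1/t_b<4.5\times10^{13}$~GeV.

As an example, $1/t_b=3\times10^{12}$~GeV gives $r\simeq2\times10^{-4}$. With the values of $N$ and $L_0$ above, and $L\simeq18$ at the bounce, the relative shift $gM^2/m$ of the dust mass never exceeds a few times $10^{-6}$. The energy fraction of the condensate is of the same order. It is therefore consistent to treat $\Phi$ as a spectator.

\section{Baryogenesis and dark matter}

\noindent
Under the assumptions of Sec.~V, the decay of $X$ produces essentially all the entropy, with $n_X/s=3T_X/4m_X$. Let each decay release a mean lepton number of magnitude $\epsilon$. For $T_X\ll m_X$ and $T_X\lesssim10^{12}$~GeV washout is negligible, as usual in non-thermal leptogenesis \cite{LS}. Sphalerons then leave
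\be
\frac{n_B}{s}=\frac{28}{79}\,\frac{3T_X}{4m_X}\,\epsilon\,.
\ee
The observed value $8.7\times10^{-11}$ corresponds to $\epsilon\,T_X/m_X\simeq3.3\times10^{-10}$.

The fermions $\chi$ are massless in vacuum and cannot be the dark matter. The small energy of their condensate ends up as dark radiation, which the decay of $X$ dilutes further. If instead each decay yields on average $B_D$ stable fermions of mass $m_D$, then
\be
\frac{\Omega_D}{\Omega_B}=\frac{79}{28}\,\frac{B_D\,m_D}{\epsilon\,m_{\rm proton}}\,.
\ee
These particles become non-relativistic at a temperature of order $m_DT_X/m_X$. They are cold if this lies well above a keV.

The abundances are fitted here, but their spatial uniformity follows from the mechanism. The phase changes the number of $X$ particles in a region, and with it the numbers of photons, baryons and dark matter particles, all in the same proportion. Both ratios above are independent of $\theta$. Hence there is no isocurvature, to all orders in $\delta\theta$, in the limit of complete domination. A residual radiation density $\rho_r$ at the decay gives a correlated isocurvature $4(\rho_r/\rho_X)\zeta$ \cite{LUW}, which is small by the third assumption.

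\section{Discussion}

\noindent
We have shown that a fermion in a homogeneous mean field cannot be a curvaton, and that the phase of a fermion condensate can. For a critical NJL sector driven by the dust, the gap tracks the Hubble rate on an attractor. The spectrum of the phase is then fixed by the number of fermions and by one scale. It is red, and it has a positive running $\alpha_s\simeq(1-n_s)^2$ that does not depend on how the perturbations are converted. An established negative running would rule out the tracker solution.

The mechanism has three costs. The coupling must be tuned to its critical value, with an accuracy set by the very small Hubble rate at which the observed modes exit. A modulation of order one requires $N\sim10^6$. Finally, the condensate must reach the tracker before those modes exit. An initial gap of order $|H|$ does so within some e-folds, by Eq.~(\ref{exp}). Growth from vacuum noise at $y=0$ would need $4y^2/L\gtrsim\ln N$, which is not safely met in our example.

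Other problems belong to the background, and we have not solved them. These are the growth of anisotropies and of dust inhomogeneities, and the stability of the contact interaction at the bounce. Moreover, a constant width cannot both preserve the dust through the long contraction and make it decay soon afterwards. The model of Ref.~\cite{AACM} and our first assumption in Sec.~V therefore both need a switch, such as a change of vacuum at the bounce. We have not built a complete particle model that realizes all three assumptions. The spectrum (\ref{P}) is generated long before these events, and the chiral symmetry carries it through any smooth bounce in which the condensate survives.

\begin{thebibliography}{99}

\bibitem{Wands} D.~Wands, Phys.\ Rev.\ D {\bf 60}, 023507 (1999).
\bibitem{FB} F.~Finelli and R.~Brandenberger, Phys.\ Rev.\ D {\bf 65}, 103522 (2002).
\bibitem{Quintin} J.~Quintin, Z.~Sherkatghanad, Y.-F.~Cai and R.~Brandenberger, Phys.\ Rev.\ D {\bf 92}, 063532 (2015).
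\bibitem{ABMM} S.~Alexander, C.~Bambi, A.~Marcian\`o and L.~Modesto, Phys.\ Rev.\ D {\bf 90}, 123510 (2014).
\bibitem{ACM} S.~Alexander, Y.-F.~Cai and A.~Marcian\`o, arXiv:1406.1456.
\bibitem{AACM} A.~Addazi, S.~Alexander, Y.-F.~Cai and A.~Marcian\`o, arXiv:1612.00632.
\bibitem{NJL} Y.~Nambu and G.~Jona-Lasinio, Phys.\ Rev.\ {\bf 122}, 345 (1961).
\bibitem{Pinheiro} R.~F.~Pinheiro and N.~Pinto-Neto, arXiv:2605.14088.
\bibitem{Vitenti} S.~D.~P.~Vitenti, N.~Pinto-Neto, P.~Peter and L.~F.~Dem\'etrio, arXiv:2601.15542.
\bibitem{CBZ} Y.-F.~Cai, R.~Brandenberger and X.~Zhang, JCAP {\bf 03}, 003 (2011).
\bibitem{APG} C.~Armend\'ariz-Pic\'on and P.~B.~Greene, Gen.\ Rel.\ Grav.\ {\bf 35}, 1637 (2003).
\bibitem{CWZ} Y.-F.~Cai, Y.~Wan and X.~Zhang, arXiv:1312.0740.
\bibitem{CYZ} D.~J.~H.~Chung, H.~Yoo and P.~Zhou, arXiv:1306.1966.
\bibitem{Hofmann} R.~Hofmann, arXiv:hep-ph/0208267.
\bibitem{IMO} T.~Inagaki, T.~Muta and S.~D.~Odintsov, arXiv:hep-th/9711084.
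\bibitem{ABY} S.~Alexander, H.~Bernardo and J.~Yan, arXiv:2608.07907.
\bibitem{TS} G.~Tukhashvili and P.~J.~Steinhardt, arXiv:2307.16098.
\bibitem{Rubakov} V.~A.~Rubakov, JCAP {\bf 09}, 030 (2009).
\bibitem{HK} K.~Hinterbichler and J.~Khoury, arXiv:1106.1428.
\bibitem{OR} M.~Osipov and V.~Rubakov, arXiv:1007.3417.
\bibitem{CHT} B.~Craps, T.~Hertog and N.~Turok, arXiv:0712.4180; N.~Turok, B.~Craps and T.~Hertog, arXiv:0711.1824.
\bibitem{DM} P.~Don\`a and A.~Marcian\`o, Phys.\ Rev.\ D {\bf 94}, 123517 (2016).
\bibitem{BHL} W.~A.~Bardeen, C.~T.~Hill and M.~Lindner, Phys.\ Rev.\ D {\bf 41}, 1647 (1990).
\bibitem{HS} C.~T.~Hill and D.~S.~Salopek, Annals Phys.\ {\bf 213}, 21 (1992).
\bibitem{Fenichel} N.~Fenichel, J.\ Diff.\ Eq.\ {\bf 31}, 53 (1979).
\bibitem{SL} E.~D.~Stewart and D.~H.~Lyth, Phys.\ Lett.\ B {\bf 302}, 171 (1993); E.~D.~Stewart, Phys.\ Rev.\ D {\bf 65}, 103508 (2002).
\bibitem{Planck} Planck Collaboration, Astron.\ Astrophys.\ {\bf 641}, A10 (2020).
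\bibitem{ACT} ACT Collaboration, arXiv:2503.14452 and arXiv:2503.14454.
\bibitem{DGZ} G.~Dvali, A.~Gruzinov and M.~Zaldarriaga, Phys.\ Rev.\ D {\bf 69}, 023505 (2004).
\bibitem{BC} L.~Boubekeur and P.~Creminelli, Phys.\ Rev.\ D {\bf 73}, 103516 (2006).
\bibitem{LMS} D.~H.~Lyth, K.~A.~Malik and M.~Sasaki, JCAP {\bf 05}, 004 (2005).
\bibitem{PlanckNG} Planck Collaboration, Astron.\ Astrophys.\ {\bf 641}, A9 (2020).
\bibitem{BK} BICEP/Keck Collaboration, Phys.\ Rev.\ Lett.\ {\bf 127}, 151301 (2021).
\bibitem{LS} G.~Lazarides and Q.~Shafi, Phys.\ Lett.\ B {\bf 258}, 305 (1991).
\bibitem{LUW} D.~H.~Lyth, C.~Ungarelli and D.~Wands, Phys.\ Rev.\ D {\bf 67}, 023503 (2003).

\end{thebibliography}

\end{document}
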